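\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathfrak{M}_{[1,1]}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}

\title[Genus $2$ pencils and four tangents to a cubic]{Genus $2$ pencils on surfaces with $p_g=K^2=1$, and the four tangents from a point of a plane cubic.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Catanese proved that the minimal surfaces of general type with $p_g=K^2=1$ carrying a genus $2$ pencil are dense in an irreducible subvariety of codimension $3$ of their moduli space, and that a general one carries $24$ such pencils.

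We give a short proof of the full theorem. A pencil is determined by its member through one well chosen point. This member amounts to two of the four tangents from a point of a plane cubic, with a sign attached to each, so that $24=\binom42\cdot2^2$. The proof gives a formula for each pencil, and the exact number of pencils ($0$, $24$ or $48$) whenever $K$ is ample.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A pencil of genus $2$ curves on a surface of general type prevents the bicanonical map from being birational: this is known as the {\bf standard case}. Meng Chen asked whether it can occur for a {\bf $(1,1)$-surface}, a minimal complex surface $S$ of general type with $p_g(S)=K_S^2=1$. For these surfaces the bicanonical map $\phi\colon S\to\PP^2$ is always a morphism of degree $4$.

By a {\bf genus $2$ pencil} we mean a dominant rational map from $S$ to a curve, up to isomorphism of the target, whose general fibre is irreducible of geometric genus $2$. It is {\bf free} if it is a morphism. Let $\M$ be the moduli space of $(1,1)$-surfaces, and let $\N_2\subset\M$ be the set of those having a free genus $2$ pencil. Let $\N'_2$ be the set of those whose canonical model $X$ can be defined in $\PP(1,2,2,3,3)$, with coordinates $(v,x_2,x_3,z_3,z_4)$, by
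\begin{equation}\label{special}
z_3^2+c_1(x)=0,\qquad z_4^2+a_2(x)\,vz_3+c_2(x)=0 .
\end{equation}
Here $x_1:=v^2$, $x:=(x_1,x_2,x_3)$, the form $a_2$ is linear and $c_1,c_2$ are cubic. Write $\N_2(0)$ and $\N'_2(0)$ for the open subsets where $K_S$ is ample.

Catanese answered the question with the following result \cite[main theorem]{cat26}, of which we give a simpler proof.

\begin{theorem}\label{main}
(I) The space $\M$ is irreducible of dimension $18$, and its general surface has no free genus $2$ pencil.

(II) Every genus $2$ pencil on a $(1,1)$-surface is free. Hence the general surface has no genus $2$ pencil at all.

(III) The set $\N'_2$ is an irreducible subvariety of dimension $15$, and $\N_2$ is a dense subset of it. For $S\in\N'_2$ the bicanonical map of $X$ is a composition of two double coverings $X\to Y\to\PP^2$, where
$$Y=\{w^2+x_1c_1(x)=0\}$$
is a Del Pezzo surface of degree $2$ with rational double points. Moreover $\N_2(0)=\N'_2(0)\neq\emptyset$.

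(IV) A general $S\in\N_2$ has exactly $24$ genus $2$ pencils. More precisely, every $S\in\N'_2(0)$ has exactly $24$ if $a_2\neq0$, and exactly $48$ if $a_2=0$.
\end{theorem}

The last sentence is a small addition to the statement in \cite{cat26}.

The proof in \cite{cat26} reaches \eqref{special} through a case analysis of involutions. It then translates genus $2$ pencils into families of conics everywhere tangent to the line $X_1=\{x_1=0\}$ and the cubic $C_1=\{c_1=0\}$. These families are constructed and counted in the Picard group of the reducible quartic $X_1\cup C_1$. Finally, a degeneration argument gives $\N_2(0)=\N'_2(0)$.

To explain our approach, think of a smooth quadric in $\PP^3$. Each ruling has exactly one line through a given point, so the rulings can be counted in a single tangent plane. We do the same on $S$, at a point $P$ lying over $X_1\cap C_1$. The member of a genus $2$ pencil through $P$ is singular there, and so are all bicanonical curves through $P$. This uses up their intersection number, which is $4$, and forces the member to lie over two tangent lines of $C_1$. Conversely, each of the $24$ resulting candidates is the polar divisor of an explicit function. Existence and enumeration are thus obtained together, for all surfaces in $\N'_2(0)$ at once. The translation into conics, the Picard group of the quartic and the degeneration are no longer needed.

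Apart from textbook surface theory, we rely only on the description of $(1,1)$-surfaces in \cite{cat79,cat80}, which is also the starting point of \cite{cat26}. Several ideas are borrowed. Lemma \ref{free} is an observation of Meng Chen, and we prove it as in \cite{cat26}. The use of the hyperelliptic involution and of its action on the $2$-form also comes from \cite{cat26}; we replace the case analysis by a residue formula. Automorphisms of $(1,1)$-surfaces are studied in \cite{cat79,usui,dr,dlm}, and those commuting with $\phi$ are listed in \cite[\S2.2]{dr} and \cite[\S1]{dlm}. Counting families of contact conics of a quartic through their reducible members is a classical device (see \cite[Chapter 6]{dolgachev}, \cite[\S3]{hadan}). Pairs of tangents from a point of $C_1$ appear in \cite{cat26} as the degenerate conics of the families, but are not used there to construct or count the pencils.

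Section \ref{first} shows that $\N_2\subset\N'_2$ and computes the dimensions. Section \ref{second} finds the pencils and completes the proof. Section \ref{conics}, which is not part of the proof, recovers the $12$ families of conics of \cite{cat26}.

\section{First half of the proof of Theorem \ref{main}: a genus $2$ pencil forces the special equations}\label{first}

Throughout, $S$ is a $(1,1)$-surface, $K=K_S$, and $X$ is the canonical model.

\begin{theorem}[Catanese {\cite[\S\S1--2]{cat80}}, see also \cite{cat79}]\label{structure}
The surface $S$ is simply connected. Its canonical ring is $R=\CC[v,x_2,x_3,z_3,z_4]/(f_1,f_2)$, with generators of degrees $1,2,2,3,3$ and
\begin{equation}\label{general}
f_1=z_3^2+a_1(x)\,vz_4+c_1(x),\qquad f_2=z_4^2+a_2(x)\,vz_3+c_2(x),
\end{equation}
where the $a_k$ are linear and the $c_k$ cubic. The surface $X$ lies in the smooth locus of $\PP(1,2,2,3,3)$, that is, $\CC^*$ acts freely on the punctured affine cone over $X$. Conversely, a surface \eqref{general} lying in the smooth locus and having at most rational double points is the canonical model of a $(1,1)$-surface, with canonical ring $R$.
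\end{theorem}

The ring $R$ is a free module over $A:=\CC[v,x_2,x_3]$, with basis $1,z_3,z_4,z_3z_4$. In particular $\phi=(x_1:x_2:x_3)$ is finite on $X$. On $\{v\ne0\}$ we use the affine coordinates
$$s=x_2/v^2,\qquad t=x_3/v^2,\qquad z=z_3/v^3,\qquad u=z_4/v^3 .$$

\begin{lemma}\label{free}
(i) If $\Ga\subset S$ is an irreducible curve with $\Ga^2\geq0$ and $\Ga\notin|K|$, then $K\cdot\Ga\geq2$. This applies to every component of the general member of a pencil without fixed part.

(ii) Every genus $2$ pencil on $S$ is free, with base $\PP^1$. Its fibres $F$ satisfy $F^2=0$ and $K\cdot F=2$.
\end{lemma}

\begin{proof}
(i) The index theorem excludes $K\cdot\Ga=0$. If $K\cdot\Ga=1$, then $\Ga^2$ is odd by adjunction. By the index theorem $\Ga^2=1$ and $\Ga$ is numerically equivalent to $K$. As $S$ is simply connected, $\Ga\in|K|$.

(ii) The base is rational because $S$ is regular. Resolve the base points by $\pi\colon T\to S$, and write $K_T=\pi^*K+E$, where $E\geq 0$ contains all the exceptional curves. A general fibre $F'$ on $T$ satisfies $2=K\cdot\pi(F')+E\cdot F'$, so $E\cdot F'=0$ by (i). Thus the exceptional curves lie in fibres, and the fibration descends to $S$.
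\end{proof}

The next lemma is contained in \cite[\S1]{cat80}; we include a proof.

\begin{lemma}\label{rigid}
The unordered pair of lines $\{\CC z_3,\CC z_4\}$ depends only on the graded ring $R$.
\end{lemma}

\begin{proof}
The subring $A$ is generated by $R_1$ and $R_2$, hence is intrinsic. In the above basis, the matrices of multiplication by $z_3$ and $z_4$ have zero diagonal. So the elements of $R_3$ of trace zero over $A$ are the $\alpha z_3+\beta z_4$ with $\alpha,\beta\in\CC$. The square of such an element lies in $A+AR_3=A\oplus Az_3\oplus Az_4$ if and only if $\alpha\beta=0$.
\end{proof}

\subsection{The hyperelliptic involution}

If $a_1=0$, let $\iota$ be the involution $z_4\mapsto-z_4$ of $X$. If $a_2=0$, let $\iota'$ be the involution $z_3\mapsto-z_3$.

\begin{proposition}\label{involution}
Let $\Psi\colon S\to\PP^1$ be a genus $2$ pencil. Then either $a_1=0$ and $\Psi\circ\iota=\Psi$, or $a_2=0$ and $\Psi\circ\iota'=\Psi$. In particular $\N_2\subset\N'_2$.
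\end{proposition}

\begin{proof}
The hyperelliptic involutions of the fibres define a birational involution $\sigma$ of $S$, which is biregular by minimality. On a smooth fibre $F$, division by $d\Psi$ identifies $K|_F$ with $K_F$ equivariantly, and $\sigma$ acts as $-1$ on $H^0(K_F)$ and as $+1$ on $H^0(2K_F)$. Hence $\sigma$ changes the sign of the $2$-form $v$ and fixes $s,t$. By Lemma \ref{rigid} it permutes the lines $\CC z$ and $\CC u$, so $\sigma^*(zu)=\kappa zu$ for a constant $\kappa$.

On the affine complete intersection $X\cap\{v\neq0\}$ the canonical sheaf is generated by $v$, and also by the residue
$$\frac{ds\wedge dt}{J},\qquad J:=\det\frac{\partial(f_1,f_2)}{\partial(z,u)}=4zu-a_1a_2 .$$
The curve $\{v=0\}\subset X$ is irreducible, since $K_X$ is ample and Cartier with $K_X^2=1$. The ratio of the two generators has no zeros or poles off this curve, so it is constant. Therefore
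$$0=\sigma^*J+J=4(\kappa+1)zu-2a_1a_2 ,$$
and $\kappa=-1$ because $1$ and $zu$ are independent over $\CC[s,t]$.

An involution exchanging the two lines would have $\kappa=1$. So $\sigma$ sends $(z,u)$ to $(z,-u)$ or to $(-z,u)$. In the first case, applying $\sigma$ to $f_1=0$ gives $a_1=0$, and $\sigma=\iota$. The second case is symmetric, and reduces to the first by exchanging $z_3$ and $z_4$.
\end{proof}

\subsection{The subvariety $\N'_2$}

\begin{lemma}\label{moduli}
The space $\M$ is irreducible of dimension $18$. The subset $\N'_2$ is closed and irreducible of dimension $15$, and $\N'_2(0)\neq\emptyset$. The locus where $a_1=a_2=0$ has dimension $12$.
\end{lemma}

\begin{proof}
Take $a_1=a_2=0$ and smooth cubics $c_1,c_2$ such that $x_1c_1c_2=0$ has normal crossings. Then $X$ misses the two singular lines $\{v=z_3=z_4=0\}$ and $\{x=0\}$ of the ambient space, and is smooth by the Jacobian criterion. So $\N'_2(0)\ne\emptyset$.

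By Theorem \ref{structure}, an open set $U$ of the space $\CC^{26}$ of quadruples $(a_1,a_2,c_1,c_2)$ maps onto $\M$. By Lemma \ref{rigid}, the fibres are the orbits of the group of substitutions which rescale $v,z_3,z_4$, replace $x_2,x_3$ by linear forms in $x$, and possibly exchange $z_3,z_4$. This group has dimension $3+6=9$. The stabilizers are extensions of the finite groups $\operatorname{Aut}(S)$ by $\CC^*$, so all orbits have dimension $8$. The irreducible sets $U$, $U\cap\{a_1=0\}$ and $U\cap\{a_1=a_2=0\}$ are stable under the identity component and have dimensions $26,23,20$. Their images therefore have dimensions $18,15,12$.

Finally, since plurigenera are constant, the generators and relations of $R$ extend to any small deformation of $S$. So does the form \eqref{general}: one diagonalizes the pencil of quadratic forms in $z_3,z_4$ and completes the squares. Hence the condition $a_1a_2\neq0$, which defines the complement of $\N'_2$, is open.
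\end{proof}

For $S\in\N'_2$, the $\iota$-invariant elements of even degree in $R$ form the ring $\CC[x]\oplus\CC[x]w$, where $w:=vz_3$ and $w^2=-x_1c_1$. Thus $X/\iota=Y\subset\PP(1,1,1,2)$, and $\phi$ factors as stated in (III). The singularities of $Y$ are rational, as $Y$ is a finite quotient of $X$, and they are hypersurface singularities. So they are rational double points. By adjunction $-K_Y=\mathcal O_Y(1)$, which is ample of degree $2$.

\section{Second half of the proof of Theorem \ref{main}: the member of a pencil through an isolated fixpoint}\label{second}

In the next three subsections $S\in\N'_2(0)$. Thus $K$ is ample, $S=X$ is given by \eqref{special}, and $\phi$ is finite.

\subsection{The point $P$}

\begin{lemma}\label{point}
The cubic $C_1$ is smooth and transversal to $X_1$. Over a point $p\in C_1\cap X_1$ there is a single point $P\in S$, and $\iota$ acts as $-1$ in suitable local coordinates at $P$.
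\end{lemma}

\begin{proof}
The punctured cone over $S$ is smooth, and every nonzero solution $(v,x_2,x_3,z_3)$ of $f_1=0$ extends to a point of it. So $df_1\neq0$ at every such solution. For $z_3=0$, $v\neq0$ this says that $C_1$ is smooth off $X_1$. For $z_3=v=0$ it says that $c_1(0,x_2,x_3)$ has simple roots.

Choose $x_2,x_3$ so that $p=(0:0:1)$. The points of the cone over $p$ with $x_3=1$ are $(0,0,1,0,\pm\zeta)$, where $\zeta^2=-c_2(0,0,1)$. They are exchanged by $-1\in\CC^*$. So they give a single point $P$, and $\zeta\neq0$ because the action is free. Near one of them the slice $x_3=1$ is a chart of $S$, in which we can solve $f_1=0$ for $x_2$ and then $f_2=0$ for $z_4$. Hence $v,z_3$ are local coordinates at $P$. In this chart $\iota$ is given by its composition with $-1\in\CC^*$, namely $(v,z_3)\mapsto(-v,-z_3)$.
\end{proof}

We fix $p=(0:0:1)$ and $P$ from now on. By the lemma, $P$ is an isolated fixpoint of $\iota$, and
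\begin{equation}\label{double}
\text{an $\iota$-invariant function vanishing at $P$ has order $\geq2$ at $P$.}
\end{equation}

\subsection{Four tangent lines and eight curves}

The lines through $p$ other than $X_1$ are the lines $s=e$, $e\in\CC$. Over such a line we have
$$z^2=-c_1(1,e,t).$$
The right hand side is a nonzero polynomial of degree $\leq2$ in $t$. As a binary quadratic form, it defines the fibre over $e$ of the double covering $C_1\to\PP^1$ given by projection from $p$. Hence it is a square in $\CC(t)$ exactly when $e$ is a branch point. By Hurwitz' formula there are four branch points, and by transversality none of them corresponds to $X_1$. Call them $e_1,\dots,e_4$, and write
$$\ell_i:=x_2-e_ix_1,\qquad L_i:=\{\ell_i=0\},\qquad -c_1(1,e_i,t)=m_i(t)^2,$$
with $m_i\neq0$ of degree $\leq1$.

The divisor $\phi^*L_i$ has a component $\Ga_i^+$ on which $z=m_i(t)$, and a different component $\Ga_i^-$ on which $z=-m_i(t)$. Since $K$ is ample and $K\cdot\phi^*L_i=2$,
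$$\phi^*L_i=\Ga_i^++\Ga_i^-,\qquad K\cdot\Ga_i^\pm=1 .$$
Each $\Ga_i^\pm$ maps onto $L_i$, so it passes through $P$. For $i\neq j$ and any signs $\e,\de$ we have
\begin{equation}\label{numbers}
(\Ga_i^\e)^2\leq-1,\qquad \Ga_i^\e\cdot\Ga_j^\de=1 .
\end{equation}
Indeed, the inequality follows from Lemma \ref{free}(i), since the canonical curve lies over $X_1$. The equality holds because $\Ga_i^\e\cdot\Ga_j^+$ and $\Ga_i^\e\cdot\Ga_j^-$ are positive and add up to $\Ga_i^\e\cdot2K=2$.

\subsection{The $24$ pencils}

\begin{proposition}\label{count}
Taking the fibre through $P$ gives a bijection from the set of genus $2$ pencils $\Psi$ with $\Psi\circ\iota=\Psi$ to the set of the $24$ divisors
$$\Ga_i^\e+\Ga_j^\de,\qquad 1\leq i<j\leq4,\quad \e,\de\in\{+,-\}.$$
\end{proposition}

\begin{proof}
A free pencil is determined by any one of its fibres, so there are two things to prove.

\smallskip
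{\bf Step 1: each $F=\Ga_i^\e+\Ga_j^\de$ is a fibre of such a pencil.}
Linear interpolation in $s$ gives a quadratic form $q(x)$ with
$$q(1,e_i,t)=\e\, m_i(t),\qquad q(1,e_j,t)=\de\, m_j(t).$$
Consider the following ratio of two sections of $4K$:
\begin{equation}\label{pencil}
\Psi:=\frac{vz_3+q(x)}{\ell_i\,\ell_j}.
\end{equation}
It is nonconstant and $\iota$-invariant. The denominator has divisor $F+\Ga_i^{-\e}+\Ga_j^{-\de}$, and the numerator vanishes on the last two curves. So the polar divisor of $\Psi$ is at most $F$.

Now $K\cdot F=2$, while every component $\Ga$ of a general level curve of $\Psi$ has $K\cdot\Ga\geq2$ by Lemma \ref{free}(i). Hence the polar divisor equals $F$ and the general level curve is irreducible. By \eqref{numbers} we have $F^2\leq0$, so distinct level curves are disjoint. Thus $\Psi$ is a morphism, and its general fibre has genus $2$ by adjunction.

\smallskip
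{\bf Step 2: the fibre $F$ through $P$ of such a pencil is in the list.}
Let $L$ be a general line through $p$. By \eqref{double}, both $F$ and $\phi^*L$ have multiplicity $\geq2$ at $P$. They have no common component and $F\cdot\phi^*L=4$, so they meet only at $P$. Thus $L$ meets $\phi(F)$ only at $p$. It follows that every component of $F$ maps onto a line through $p$, and therefore contains $P$.

We cannot have $F\leq\phi^*L'$ for a line $L'$: both divisors have intersection number $2$ with $K$, so they would be equal, whereas $F^2=0\neq4$. Nor can $F=2\Ga$, since $K\cdot\Ga=1$ makes $\Ga^2$ odd. Hence
$$F=\Ga+\Ga',\qquad K\cdot\Ga=K\cdot\Ga'=1,$$
where $\Ga,\Ga'$ are irreducible and lie over two different lines through $p$. Neither line is $X_1$. Indeed $\phi^*X_1$ is twice the irreducible canonical curve, and that curve is not in a fibre because $K\cdot F\neq0$.

Since $\iota$ preserves $F$ and $\phi\circ\iota=\phi$, it preserves $\Ga$. It is not the identity on $\Ga$, because $P\in\Ga$ is an isolated fixpoint. The map $\Ga\to\phi(\Ga)$ has degree $2K\cdot\Ga=2$, so $\iota$ is its covering involution. The invariant function $z|_\Ga$ therefore lies in $\CC(t)$. This means that $-c_1(1,s,t)$ is a square on the line $\phi(\Ga)$. So this line is some $L_i$, and $\Ga=\Ga_i^\pm$. The same holds for $\Ga'$, with a different index.
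\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}}

By Proposition \ref{involution} and Lemma \ref{moduli}, $\N_2$ lies in the proper closed subvariety $\N'_2$ of $\M$. This gives (I), and Lemma \ref{free}(ii) then gives (II).

Proposition \ref{count} shows that $\N'_2(0)\subset\N_2$, whence $\N_2(0)=\N'_2(0)$. This set is nonempty and open in the irreducible variety $\N'_2$, so $\N_2$ is dense. The remaining assertions of (III) were proved in Section \ref{first}.

Let $S\in\N'_2(0)$. If $a_2\neq0$, every genus $2$ pencil is $\iota$-invariant by Proposition \ref{involution}, so there are exactly $24$. By Lemma \ref{moduli} this covers a dense open subset of $\N'_2$. If $a_2=0$, every pencil is invariant under $\iota$ or $\iota'$, and by symmetry there are $24$ of each kind. No function \eqref{pencil} is $\iota'$-invariant, so the total is $48$. This proves (IV). \qed

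\section{Explicit equations of the $12$ families of everywhere tangent conics}\label{conics}

We end by deriving from \eqref{pencil} the conics on which the proof in \cite{cat26} is based.

\begin{proposition}
Let $S\in\N'_2(0)$. The map $\phi$ sends the $24$ pencils of Proposition \ref{count}, two to one, onto $12$ quadratic families of conics. The general conic of each family is smooth and everywhere tangent to $X_1$ and to $C_1$.
\end{proposition}

\begin{proof}
The quartic $q^2+x_1c_1$ vanishes on $L_i$ and on $L_j$, so it equals $\ell_i\ell_j\,b$ for a quadratic form $b$. Set
$$Q_\la:=\la^2\ell_i\ell_j-2\la q+b,\quad\text{so that}\quad (\la\ell_i\ell_j-q)^2+x_1c_1=\ell_i\ell_j\,Q_\la .$$
On a general fibre $F_\la=\{\Psi=\la\}$ we have $w=\la\ell_i\ell_j-q$, hence $Q_\la=0$. As in Step 2, $F_\la$ does not lie over a line. So $\phi(F_\la)$ is the conic $Q_\la=0$, and this conic is smooth. It misses $X_1\cap C_1$ because the pencil is free, and $x_1c_1$ is a square modulo $Q_\la$. Hence all its intersection multiplicities with $X_1$ and with $C_1$ are even.

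Changing both signs $\e,\de$ replaces $q$ by $-q$ and $Q_\la$ by $Q_{-\la}$, so it gives the same family. No third pencil does, since $K\cdot\phi^*Q_\la=4$ leaves room for only two fibres over the conic.
\end{proof}

\end{document}
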